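\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dist}{\mathrm{dist}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{~\hfill$\Box$\par\medskip}

\title{Strict and asymptotically sharp bounds for\\ Bak-Sneppen avalanche critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the avalanche critical value $p_c^{BS}(G)$ of the Bak-Sneppen model on an
infinite connected transitive graph $G$ of degree $\Delta$. Gillett, Meester and Nuyens
proved that $p_c^{BS}(G)$ is at most the critical value of site percolation. We show that
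their inequality is always strict, with an explicit gap. We also show that
$p_c^{BS}(G)\le(\log\Delta+C)/\Delta$ for an absolute constant $C$, which is optimal to
leading order, and that the expected range of an avalanche is finite below $p_c^{BS}(G)$
on every such graph. For regular trees and lattices we find the second term of the
critical value: $p_c^{BS}(T_\Delta)=\frac1\Delta+\frac1{6\Delta^2}+o(\Delta^{-2})$ and
$p_c^{BS}(\ZZ^d)=\frac1{2d}+\frac{2}{3(2d)^2}+o(d^{-2})$.
\end{abstract}

\section{Introduction and main results}

In the evolution model of Bak and Sneppen \cite{bs}, every vertex of a graph carries a
random {\em fitness}. At each step the vertex with the lowest fitness {\em fires}: this
vertex and its neighbours are {\em updated}, that is, they receive new independent
fitnesses. The model is usually analysed through its {\em avalanches}, the periods during
which the lowest fitness stays below a given threshold. Avalanches make sense on infinite
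graphs, and our subject is the threshold above which they can go on forever.

Throughout, $G$ is an infinite, connected, locally finite transitive graph with vertex
set $V$, degree $\Delta$ and a fixed vertex $o$. We write $N[x]$ for the set consisting of
$x$ and its neighbours, $N[A]=\bigcup_{x\in A}N[x]$, and $K=\Delta+1$. Fitnesses are
traditionally uniform on $(0,1)$, but it is more convenient to take them exponential with
mean 1. A threshold $t$ on the exponential scale corresponds to $p=1-e^{-t}$ on the
uniform scale.

\begin{definition}
A $t$-avalanche with origin $x$ starts with a firing of $x$. After that, the updated vertex
with the lowest fitness fires, and this is repeated for as long as that fitness is at most
$t$. The set of vertices that fire is denoted by $\zeta_t(x)$. The set
$\xi_t(x)=N[\zeta_t(x)]$ of updated vertices is called the range set.
\end{definition}

We omit the origin when it is $o$. If the same updates are used for all thresholds, then
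$\zeta_t$ and $\xi_t$ increase with $t$. Let
\[ m(t)=\EE|\zeta_t|,\qquad \chi(t)=\EE|\xi_t|,\qquad
t_c=\inf\{t:\PP(|\xi_t|=\infty)>0\},\]
and note that $m\le\chi\le Km$. The {\em avalanche critical value} is
$p_c^{BS}(G)=1-e^{-t_c}$. A second critical value $\widehat p_c^{BS}(G)$ is defined in the
same way from $\inf\{t:\chi(t)=\infty\}$. Meester and Znamenski \cite{mz2} showed that
equality of these two values on $\ZZ$ implies the conjectured limit law for the stationary
fitnesses on a large circle.

Gillett, Meester and Nuyens \cite{gmn} proved that
\begin{equation}\label{old}
\frac1{\Delta+1}\le p_c^{BS}(G)\le p_c^{site}(G),
\end{equation}
where $p_c^{site}(G)$ is the critical value of independent site percolation. The upper
bound is their main theorem, and to our knowledge it has not been improved for general $G$.
More is known on special graphs. Meester and Znamenski \cite{mz1} showed that
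$p_c^{BS}(\ZZ)<1$. Recently H\'enard \cite{h2} proved that $t_c\le t+10/\chi(t)$ on $\ZZ^d$
for all $t<t_c$. This gives $p_c^{BS}(\ZZ^d)=\widehat p_c^{BS}(\ZZ^d)$, from which he
obtained the stationary limit law, and also $t_c\le 10/(2d+1)$. His proof relies on a
translation-invariant total order. In \cite{h1} he showed that the critical threshold of
the one-sided model on $\ZZ$ is at most $2\log2$.

We begin with an easy lower bound. It is the branching argument of \cite{gmn}, applied to
whole avalanches instead of single firings.

\begin{proposition}\label{lower}
If $\chi(t)<\infty$, then $t_c\ge t+1/\chi(t)$.
\end{proposition}
\begin{pf}
Let $t<t'<t+1/\chi(t)$. A $t'$-avalanche is a succession of $t$-avalanches. Each of these
ends, and leaves independent $t+\mathrm{Exp}(1)$ fitnesses on its range set (see Section
\ref{sec2}). Let $X_i$ be the number of fitnesses at most $t'$ that the $i$th one leaves on
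its range set. The $X_i$ are i.i.d.\ with mean $\chi(t)(1-e^{t-t'})<1$. Every
$t$-avalanche but the first is started by one of these fitnesses and erases it, so there can
be more than $k$ of them only if $X_1+\dots+X_k\ge k$. By the law of large numbers, the
$t'$-avalanche is almost surely finite.
\end{pf}

Our main result strengthens the upper bound in (\ref{old}) on every graph.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every infinite connected transitive graph $G$
of finite degree $\Delta$ satisfies
\begin{enumerate}
\item[(a)] $p_c^{BS}(G)\le 1-\big(1-p_c^{site}(G)\big)^{3\Delta/(3\Delta+1)}$,
\item[(b)] $p_c^{BS}(G)\le(\log\Delta+C)/\Delta$,
\item[(c)] $p_c^{BS}(G)\le 3/4$.
\end{enumerate}
In particular, $p_c^{BS}(G)<p_c^{site}(G)$.
\end{theorem}

The strict inequality follows from (a) if $p_c^{site}(G)<1$, and from (c) otherwise. By
(b), the critical value tends to zero with the degree, even along graphs with
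$p_c^{site}(G)=1$. In Section \ref{example} we give graphs of every large degree with
$p_c^{BS}(G)\ge(\log\Delta-\log\log\Delta-O(1))/\Delta$, so the leading term in (b) is
best possible. Part (c) transfers H\'enard's computation for the one-sided model to
general graphs. Both (b) and (c) rest on the following estimate.

\begin{theorem}\label{size}
There is an absolute constant $C_1$ such that, on every graph as in Theorem \ref{main},
$t_c$ is finite and $m(t)\le C_1/(t_c-t)$ for all $0\le t<t_c$.
\end{theorem}

Together with Proposition \ref{lower}, this extends H\'enard's equality of critical values
from $\ZZ^d$ to all transitive graphs.

\begin{corollary}\label{sharp}
We have $p_c^{BS}(G)=\widehat p_c^{BS}(G)$, and
\[ \frac1{t_c-t}\le\chi(t)\le\frac{C_1K}{t_c-t},\qquad 0\le t<t_c.\]
\end{corollary}

On the regular tree $T_\Delta$ and on $\ZZ^d$, the bounds (\ref{old}) determine the first
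term of the critical value for large degree. Our last result determines the second.

\begin{theorem}\label{expansion}
As $\Delta\to\infty$ and $d\to\infty$ respectively,
\[ p_c^{BS}(T_\Delta)=\frac1\Delta+\frac16\,\frac1{\Delta^2}+o\big(\Delta^{-2}\big),\qquad
p_c^{BS}(\ZZ^d)=\frac1{2d}+\frac23\,\frac1{(2d)^2}+o\big(d^{-2}\big).\]
\end{theorem}

For the tree, (\ref{old}) places the second coefficient in $[-1,1]$. For $\ZZ^d$ it places
it in $[-1,5/2]$, by the expansion of $p_c^{site}(\ZZ^d)$ due to Heydenreich and Matzke
\cite{hm}. (The upper bound for $\ZZ^d$ is stated in \cite{gmn} with coefficient 1, which
is the value for bond percolation \cite{hs}. Theorem \ref{expansion} shows that the
stated bound is nevertheless true.)

Section \ref{sec2} recalls two constructions of an avalanche. The first is used in Section
\ref{sec3} to prove Theorem \ref{main}(a), and the second in Section \ref{sec4} to prove
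Theorem \ref{size}. The proof of Theorem \ref{main} is completed in Section \ref{sec5},
and Theorem \ref{expansion} is proved in Section \ref{sec6}. We end with some remarks in
Section \ref{sec7}.

\section{Two constructions of an avalanche}\label{sec2}

The material in this section is known. First note that an avalanche with a finite range
set ends almost surely. Indeed, while at most $n$ vertices have been updated, a run of $n$
firings that produce only fitnesses above $t$ is enough to end it, and such a run always
has conditional probability at least $e^{-Knt}$.

The first construction is the forgetful construction of \cite{gmn}, which goes back to the
locking thresholds of Meester and Znamenski, written on the exponential scale. Instead of a
fitness, each updated vertex $y$ has a {\em level} $\ell_y$. Given what has been observed
so far, the fitnesses are independent, and that of $y$ is distributed as
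$\ell_y+\mathrm{Exp}(1)$. Initially the vertices of $N[o]$ have level 0. We search for the
lowest fitness from below, as follows.
\begin{enumerate}
\item The vertices with the lowest level {\em rise} together at unit speed. Any other
updated vertex joins them when they reach its level.
\item Each rising vertex fires at rate 1. When $x$ fires, all vertices of $N[x]$ are put at
level 0.
\item The $t$-avalanche ends when all levels are equal to $t$.
\end{enumerate}
The exponential distribution has hazard rate 1 and no memory. Hence the next vertex to
fire, and the level at which it does so, are distributed as the location and the value of
the lowest fitness, and the meaning of the levels is preserved. So this procedure generates
the $t$-avalanche.

The second construction uses the threshold as time. It is the self-similar representation
of Meester and Znamenski \cite{mz1}; see also Maslov \cite{maslov}.

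\begin{proposition}\label{markov}
The process $(\zeta_t)_{0\le t<t_c}$ is a Markov jump process on finite sets, started from
$\{o\}$. At threshold $s$, each $y\in\xi_s$ fires at rate 1, and $\zeta_s$ is then replaced
by $\zeta_s\cup\zeta'_s(y)$, where $\zeta_s'(y)$ is an independent copy of $\zeta_s(y)$.
Consequently, for every increasing function $f\ge0$ on finite sets and every $t<t_c$,
\begin{equation}\label{comp}
\EE f(\zeta_t)=f(\{o\})+\int_0^t\EE\sum_{y\in\xi_s}
\big[f(\zeta_s\cup\zeta'_s(y))-f(\zeta_s)\big]\,ds.
\end{equation}
\end{proposition}
\begin{pf}
When the lowest level first reaches $s$, the $s$-avalanche has just ended and all vertices
of $\xi_s$ are at level $s$. Each of them fires at rate 1. Suppose that $y$ fires. Until the
lowest level is back at $s$, only vertices updated by this firing or a later one can rise,
so this excursion is an independent $s$-avalanche with origin $y$. Up to a threshold
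$t<t_c$ there are finitely many firings. Finally, (\ref{comp}) is the compensation formula
for the jumps of $f(\zeta_s)$, which needs no integrability since they are non-negative.
\end{pf}

Where the left-hand side of (\ref{comp}) is finite, it is absolutely continuous in $t$.
Statements about derivatives below are meant almost everywhere.

\section{The comparison with site percolation}\label{sec3}

We explain the idea, construct a directed percolation model inside the avalanche, and then
compare this model with site percolation.

\subsection{Intuition}

An updated vertex has to rise from 0 to $t$ before the avalanche can end. This alone gives
it a chance $1-e^{-t}$ of firing, which accounts for the upper bound in (\ref{old}).
However, a vertex $x$ that has fired must itself rise to $t$, and it may fire again on the
way. If it does so at level $s$, then each of its neighbours has to rise at least $s$ more.
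This gain is shared by all neighbours of $x$, so we must check that it is worth as much as
some smaller gain given to each of them independently.

\subsection{The coupling}

Fix $t>0$. For $x\in V$, let $E_x$ be exponential with mean 1 and let ${\cal P}_x$ be a
Poisson process of rate 1 on $(0,t)$, all independent. Put
$W_x=\sum_{s\in{\cal P}_x}s$. For neighbours $x$ and $y$, draw an {\em arrow} from $x$ to
$y$ if $E_y<t+W_x$.

We generate the firings in the first construction of Section \ref{sec2} by the following
rules.
\begin{enumerate}
\item A vertex $x\ne o$ fires for the first time when the total distance it has risen
reaches $E_x$. The first firing of $o$ is the one that starts the avalanche.
\item Whenever $x$ has fired and is rising above all levels it has had since its first
firing, it fires when its level hits a point of ${\cal P}_x$.
\item At all other times when $x$ is rising after its first firing, it fires according to
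an independent clock of rate 1.
\end{enumerate}
The rule in force is determined by the past, and each rule reads only randomness that has
not been read before. So every rising vertex fires at rate 1, as required.

\begin{proposition}\label{arrows}
On the event that the $t$-avalanche ends, $\zeta_t$ contains every vertex that can be
reached from $o$ along arrows.
\end{proposition}
\begin{pf}
Let $x\in\zeta_t$ and let there be an arrow from $x$ to $y$. After its first firing, $x$
goes from level 0 to level $t$ without upward jumps. By rule 2, it fires at level $s$ for
every $s\in{\cal P}_x$. At that moment $s$ is the lowest level, and $y$ has already been
updated. Hence the level of $y$ drops by at least $s$. Since $y$ starts at 0 and finishes at
$t$, it rises a total distance of at least $t+W_x>E_y$. So $y\in\zeta_t$.
\end{pf}

\subsection{A domination principle}

To compare connection probabilities, it is enough to compare the probabilities that a given
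set of neighbours is missed completely. This idea is taken from Kuulasmaa's work on locally
dependent random graphs \cite{ku}. Our arrows also depend on each other through their
endpoints, so we give a direct proof. Let
\[ \varepsilon=\varepsilon(t)=\frac{t^2}{2+(\Delta-1)t}.\]

\begin{proposition}\label{dom}
If $1-e^{-t-\varepsilon}>p_c^{site}(G)$, then with positive probability infinitely many
vertices can be reached from $o$ along arrows.
\end{proposition}
\begin{pf}
For $z\ge0$ we have $1-e^{-z}\le2z/(2+z)$, which is a rearrangement of
$\tanh(z/2)\le z/2$. So for $1\le j\le\Delta-1$,
\[ -\log\EE e^{-jW_x}=\int_0^t(1-e^{-js})\,ds=t-\frac{1-e^{-jt}}{j}
\ge\frac{jt^2}{2+jt}\ge j\varepsilon.\]
Hence, for any set of $j\le\Delta-1$ neighbours of $x$,
\begin{equation}\label{miss}
\PP(\mbox{no arrow from $x$ enters the set})=\EE e^{-j(t+W_x)}\le e^{-j(t+\varepsilon)}.
\end{equation}

We explore the arrows, keeping a front $F_n$ and a set $U_n$ of unexamined vertices. Start
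with $F_0=N[o]\setminus\{o\}$ and $U_0=V\setminus N[o]$. If $F_n$ is empty, nothing
changes. Otherwise, take its first vertex $x$ in some fixed order, let
$S=N[x]\cap U_n$, and set
\[ U_{n+1}=U_n\setminus S,\qquad
F_{n+1}=(F_n\setminus\{x\})\cup\{y\in S:E_y<t+W_x\}.\]
The variables $W_x$ and $E_y$, $y\in S$, have not been used in earlier steps. Also
$|S|\le\Delta-1$, since $x$ is adjacent to $o$ or to a vertex treated earlier.

Take an independent site percolation with parameter $1-e^{-t-\varepsilon}$. For disjoint
sets $F$ and $U$, let $\phi(F,U)$ be the probability that some infinite self-avoiding path
starts in $F$ and has all its other vertices open and in $U$. By considering the last visit
to $N[o]$ of an infinite open path from $o$, we see that $\phi(F_0,U_0)>0$.

We claim that $\phi(F_n,U_n)$ is a submartingale. Condition on the first $n$ steps, and
suppose that $F_n\neq\emptyset$. Let $L$ be the set of vertices outside $U_{n+1}$ that start
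an infinite self-avoiding path with all its other vertices open and in $U_{n+1}$. This set
depends only on the percolation in $U_{n+1}$, and $\phi(F_{n+1},U_{n+1})$ is the
probability that $L$ meets $F_{n+1}$. Now consider a path counted by $\phi(F_n,U_n)$. If it
visits $S$, then its last vertex in $S$ is open and lies in $L$. If not, then its first
vertex is different from $x$ and lies in $L$. Therefore
\[ \phi(F_n,U_n)\le\PP\big(L\mbox{ meets }F_n\setminus\{x\},\mbox{ or some vertex of }
S\cap L\mbox{ is open}\big).\]
Given $L$, (\ref{miss}) shows that an arrow from $x$ into $S\cap L$ is at least as likely
as an open vertex in $S\cap L$. This proves the claim.

As $\phi(\emptyset,U)=0$, we get $\PP(F_n\ne\emptyset)\ge\phi(F_0,U_0)$ for all $n$. So
with positive probability the exploration treats infinitely many vertices, all of which can
be reached from $F_0$ along arrows. Independently of this, with positive probability
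$E_y<t$ for all $y\in F_0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}(a)]
We may assume that $p_c^{site}(G)<1$. For $t<t_c$ the avalanche ends almost surely, so
Propositions \ref{arrows} and \ref{dom} give $1-e^{-t-\varepsilon(t)}\le p_c^{site}(G)$.
Letting $t\uparrow t_c$ yields
\begin{equation}\label{gap}
t_c+\frac{t_c^2}{2+(\Delta-1)t_c}\le-\log\big(1-p_c^{site}(G)\big).
\end{equation}
By the lower bound in (\ref{old}), $t_c\ge\log(1+1/\Delta)\ge2/(2\Delta+1)$. So
$2+(\Delta-1)t_c\le3\Delta t_c$, and the left-hand side of (\ref{gap}) is at least
$(1+\frac1{3\Delta})t_c$.
\end{pf}

\section{The size of a subcritical avalanche}\label{sec4}

\subsection{Intuition}

Suppose that $|\zeta_t|\ge n$ with probability $u$. As the threshold increases, a set of
size $n$ then starts further avalanches of size $n$ at rate at least $nu$. If a fair
proportion of these enlarge it by a constant factor, it becomes infinite after an increase
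of order $1/(nu)$. Meester and Znamenski \cite{mz1} used an iteration of this kind on the
circle.

On a general graph, the new avalanches may almost coincide with the old one. On $\ZZ^d$,
H\'enard \cite{h2} excludes this by ordering the vertices, but it does happen on graphs made
of large cliques. We show that it can only happen if $V$ splits into blocks that are
permuted by the automorphisms. The avalanche then has many neighbours in other blocks, and
these make it grow. The argument is modelled on the classical fact that a set which is
nearly closed under multiplication is close to a subgroup; compare \cite{fo}.

\subsection{A geometric estimate}

Let $\eta=1/30$. A matrix $P$ indexed by $V$ is {\em invariant} if
$P(\gamma x,\gamma y)=P(x,y)$ for all automorphisms $\gamma$ of $G$. We write
$P(x,A)=\sum_{y\in A}P(x,y)$.

\begin{proposition}\label{geom}
Let $n\ge1$ be real, and let $P$ be an invariant stochastic matrix with all entries at most
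$1/n$. If $A\subset V$ and $n\le|A|\le(1+\eta)n$, then at least $\eta n$ vertices
$y\in N[A]$ satisfy $P(y,A^c)\ge2\eta$.
\end{proposition}
\begin{pf}
Let $A^*=\{y\in N[A]:P(y,A^c)<2\eta\}$, and suppose that
\begin{equation}\label{contra}
|N[A]\setminus A^*|<\eta n.
\end{equation}
In particular, $|A\cap A^*|>(1-\eta)n$. Let $\rho(y,z)=\sum_w(P(y,w)-P(z,w))^+$ be the
total variation distance between two rows of $P$. This is an invariant pseudometric on $V$.
For $y,z\in A^*$,
\[ \rho(y,z)\le P(y,A^c)+\sum_{w\in A}\Big(\frac1n-P(z,w)\Big)
\le2\eta+(1+\eta)-(1-2\eta)=5\eta.\]
Put $D_y=\{z:\rho(y,z)\le5\eta\}$. For $y\in A^*$ we obtain
\[ P(y,D_y)\ge P(y,A^*)\ge P(y,A)-|A\setminus A^*|/n\ge1-3\eta.\]
By transitivity, $P(y,D_y)\ge1-3\eta$ for every $y\in V$.

If $\rho(y,z)>10\eta$, then $D_y$ and $D_z$ are disjoint, and so
\[ \rho(y,z)\ge P(y,D_y)-P(z,D_y)\ge1-6\eta>20\eta.\]
Thus $\rho$ takes no values in $(10\eta,20\eta]$. By the triangle inequality,
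$\rho(y,z)\le10\eta$ defines an equivalence relation, which is preserved by automorphisms.
There is more than one class. To see this, choose $r$ such that $P(y,\cdot)$ gives mass at
least $9/10$ to the vertices within graph distance $r$ of $y$. Two vertices at graph
distance greater than $2r$ then have $\rho\ge8/10>10\eta$.

Since $G$ is connected and transitive, every vertex has the same number $k\ge1$ of
neighbours outside its own class. Let $H$ be the class that contains $A^*$. There are
$k|A\cap A^*|$ edges from $A\cap A^*$ to $H^c$, and each vertex of $H^c$ lies on at most $k$
of them. Hence $|N[A]\setminus H|\ge|A\cap A^*|>(1-\eta)n$, which contradicts
(\ref{contra}).
\end{pf}

\subsection{The proof}

Write $u_t(n)=\PP(|\zeta_t|\ge n)$, and let
$C_0=2\eta^{-2}\sum_{j\ge0}(j+2)(1+\eta)^{-j}$.

\begin{proposition}\label{tail}
If $t<t_c$, $n\ge1$ and $u_t(n)>0$, then $t_c\le t+C_0/(nu_t(n))$.
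\end{proposition}
\begin{pf}
For $t\le s<t_c$, Proposition \ref{geom} applies to
\[ P(y,w)=\EE\bigg[\frac{{\bf1}\{w\in\zeta_s(y)\}}{|\zeta_s(y)|}\ \bigg|\
|\zeta_s(y)|\ge n\bigg].\]
Let $n\le|A|<(1+\eta)n$, and let $y\in N[A]$ satisfy $P(y,A^c)\ge2\eta$. Given
$|\zeta_s(y)|\ge n$, the ratio $|\zeta_s(y)\setminus A|/|\zeta_s(y)|$ lies in $[0,1]$ and
has mean at least $2\eta$. So it is at least $\eta$ with conditional probability at least
$\eta$, and in that case $|A\cup\zeta_s(y)|\ge(1+\eta)n$. There are at least $\eta n$ such
vertices $y$. By Proposition \ref{markov}, the process therefore jumps from $A$ to a set of
size at least $(1+\eta)n$ at rate at least $\eta^2nu_s(n)\ge\eta^2nu_t(n)$. Hence, whenever
$t+\delta<t_c$,
\begin{equation}\label{step}
u_{t+\delta}\big((1+\eta)n\big)\ge u_t(n)\big(1-e^{-\eta^2nu_t(n)\delta}\big).
\end{equation}

Now put $u=u_t(n)$, $n_j=(1+\eta)^jn$, $t_0=t$ and $t_{j+1}=t_j+2(j+2)/(\eta^2n_ju)$. Then
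$t_j$ increases to $t_\infty=t+C_0/(nu)$. Suppose that $t_\infty<t_c$. Applying
(\ref{step}) to the pairs $(t_j,n_j)$, we find by induction that
\[ u_{t_j}(n_j)\ge u\prod_{i=0}^{j-1}\big(1-e^{-(i+2)}\big)\ge\frac u2
\qquad\mbox{for all }j.\]
So $\PP(|\zeta_{t_\infty}|=\infty)\ge u/2$, which contradicts $t_\infty<t_c$.
\end{pf}

Summing this tail bound over $n$ gives a divergent series, so one more step is needed.
\medskip

\begin{pf}[Proof of Theorem \ref{size}]
Taking $t=0$ and $n=1$ in Proposition \ref{tail} shows that $t_c\le C_0$. Fix $t<t_c$, and
let $\delta=(t_c-t)/2$ and $\lambda=C_0/\delta$. By Proposition \ref{tail},
$ku_s(k)\le\lambda$ for all $s\in[t,t+\delta]$ and all integers $k\ge1$. Put
\[ m_k(s)=\EE\min\{|\zeta_s|,k\}=\sum_{i=1}^ku_s(i).\]
From a set $A$ with $|A|<k$, the process jumps to a set of size at least $k$ at rate at
least $|A|u_s(k)$. So on $[t,t+\delta]$,
\[ \frac{d}{ds}u_s(k)\ge u_s(k)\,\EE\big[|\zeta_s|;|\zeta_s|<k\big]
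=u_s(k)\big(m_k(s)-ku_s(k)\big)\ge u_s(k)\big(m_k(s)-\lambda\big).\]
Since $\sum_{k\le n}u_s(k)m_k(s)\ge\frac12m_n(s)^2$, summation gives
$m_n'\ge\frac12m_n^2-\lambda m_n$. Suppose that $m_n(t)\ge4\lambda$. As $m_n$ is increasing,
we then have $m_n'\ge m_n^2/4$ on the whole interval, and
\[ 0<\frac1{m_n(t+\delta)}\le\frac1{4\lambda}-\frac\delta4.\]
This is impossible, because $\lambda\delta=C_0>1$. So $m_n(t)<4\lambda$ for all $n$, and
$m(t)\le8C_0/(t_c-t)$.
\end{pf}

\section{Bounds that do not involve percolation}\label{sec5}

\subsection{The proofs}

\begin{pf}[Proof of Theorem \ref{main}(b)]
Let $t=(\log K)/K$. Run the first construction of Section \ref{sec2} without ever stopping
it, and let $X_0=o,X_1,X_2,\ldots$ be the successive vertices that fire. After $X_{j-1}$
fires, the $K$ vertices of $N[X_{j-1}]$ rise from level 0 until the next firing. This has
two consequences. First, $X_j$ fires at a level above $t$ with probability at most
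$e^{-Kt}=1/K$. Second, $X_j$ is chosen uniformly from at least $K$ rising vertices, so it
belongs to $\{X_0,\ldots,X_{j-1}\}$ with probability at most $j/K$.

Hence, with probability at least $1-2j/K$, the firing of $X_j$ is part of the $t$-avalanche
and is the first firing of that vertex. It follows that
\[ m(t)\ge\sum_{j\ge0}(1-2j/K)^+\ge K/4.\]
Either $t_c\le t$, or Theorem \ref{size} gives $t_c\le t+4C_1/K$. In both cases
$p_c^{BS}(G)\le t_c\le(\log K+4C_1)/K$, which implies (b) with $C=4C_1+1$.
\end{pf}

For part (c) we show that, along any path, the avalanche satisfies as inequalities the
equations that govern the one-sided model. The summation at the end is that of H\'enard
\cite{h1}.\medskip

\begin{pf}[Proof of Theorem \ref{main}(c)]
Let $q_n(t)$ be the minimum of $\PP(x_1,\ldots,x_n\in\xi_t(x_1))$ over all self-avoiding
paths $(x_1,\ldots,x_n)$. By transitivity, it is enough to consider the finitely many paths
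with $x_1=o$. We have $q_1=q_2=1$. Moreover $Q=\sum_{n\ge1}q_n\le\chi$, which is finite on
$[0,t_c)$ by Theorem \ref{size}.

Fix a path with $x_1=o$, and let $v_i=\PP(x_1,\ldots,x_i\in\xi_t)$. With probability
$v_i-v_n$, the set $\xi_t$ contains $x_1,\ldots,x_i$ but not the whole path. An avalanche
from $x_i$ then completes the path with probability at least $q_{n-i+1}$. So (\ref{comp})
gives $v_n'\ge\sum_{i=1}^{n-1}(v_i-v_n)q_{n-i+1}$. At almost every $t$, the derivative of
$q_n$ equals that of $v_n$ for a path attaining the minimum. Therefore
\[ q_n'\ge\sum_{i=1}^{n-1}(q_i-q_n)q_{n-i+1}.\]
Summing over $n\ge2$ and using $q_n^2\le q_n$, we get
\[ Q'\ge Q(Q-1)-\sum_{2\le k\le n}q_kq_n\ge Q(Q-1)-\tfrac12(Q-1)^2-\tfrac12(Q-1)
=\tfrac12Q(Q-1).\]
So on $[0,t_c)$ the positive function $\log(Q/(Q-1))$ has derivative at most $-1/2$. Its
value at 0 is at most $\log2$. Hence $t_c\le2\log2$, that is, $p_c^{BS}(G)\le3/4$.
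\end{pf}

\subsection{An example}\label{example}

We show that the logarithm in Theorem \ref{main}(b) is needed. Let $G$ be the Cartesian
product of $\ZZ$ with the complete graph on $n\ge8$ vertices, so that $\Delta=n+1$. Call
the copies of the complete graph {\em layers}, and let $1+z(t)$ be the expected number of
layers met by $\zeta_t$.

The set $\xi_t$ consists of the layers met by $\zeta_t$ and at most $2|\zeta_t|$ other
vertices. An avalanche from a vertex of the first kind adds on average at most $z$ layers,
and one from a vertex of the second kind at most $1+z$. By (\ref{comp}), on $[0,t_c)$,
\[ z'\le(1+z)(nz+2m),\qquad m'\le\big(n(1+z)+2m\big)m.\]
Let $\lambda=\log n\ge2$ and $w=z+\lambda m/n$. Then
\[ w'\le n(1+w)\Big(z+\frac{2m}n+\frac{\lambda m}n\Big)\le n\Big(1+\frac2\lambda\Big)w(1+w).\]
We have $w(0)=\lambda/n$, and $w(t)\to\infty$ as $t\uparrow t_c$ by Corollary \ref{sharp}.
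Integration gives
\[ t_c\ge\frac{\log(1+n/\lambda)}{n(1+2/\lambda)}\ge\frac{\log n-\log\log n-2}{n}.\]
Hence $p_c^{BS}(G)\ge(\log\Delta-\log\log\Delta-O(1))/\Delta$ for these graphs.

\section{Trees and lattices of large degree}\label{sec6}

In this section $G$ is $T_\Delta$, or $\ZZ^d$ with $\Delta=2d$. We put $b=1$ for the tree
and $b=2$ for the lattice. Define the invariant matrices
\[ B(x,y)={\bf1}\{y\in N[x]\},\qquad\tau_t(x,y)=\PP(y\in\xi_t(x)).\]
Inequalities between matrices are meant entrywise. We use three properties of these graphs.
First, any two vertices can be exchanged by an automorphism. So invariant matrices are
symmetric, and since their products are again invariant, they commute. Second,
\begin{equation}\label{two}
|N[x]\cap N[y]|\le2\qquad\mbox{for }x\ne y.
\end{equation}
Third, with constants $c_n$ that do not depend on $\Delta$,
\begin{equation}\label{walks}
B^n(x,y)\le c_n\Delta^{\lfloor(n-\dist(x,y))/2\rfloor}.
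\end{equation}
Indeed, $B^n(x,y)$ counts $n$-step walks from $x$ to $y$, with pauses allowed. At most
$(n-\dist(x,y))/2$ steps of such a walk lead away from $y$, each with at most $\Delta$
choices. Every other step is a pause or leads towards $y$, with at most $n+1$ choices.

For $t<t_c$, let
\[ \Pi(t)=\EE\sum_{y,w\in\xi_t}\tau_t(y,w),\qquad Z(t)=\exp\int_0^t\chi(r)\,dr.\]
The function $Z$ is the mean duration of an avalanche \cite{mz2}, although we shall not use
this. The function $\Pi$ measures the overlap between an avalanche and the avalanches it
starts: (\ref{comp}) with $f(A)=|N[A]|$ gives $\chi'=\chi^2-\Pi$. Hence
$(\chi/Z)'=-\Pi/Z$. Since also $(1/Z)'=-\chi/Z$, we obtain the exact relations
\begin{equation}\label{exact}
\frac{\chi(t)}{Z(t)}=K-\int_0^t\frac{\Pi(r)}{Z(r)}\,dr,\qquad
\frac1{Z(t)}=1-Kt+\int_0^t(t-r)\frac{\Pi(r)}{Z(r)}\,dr.
\end{equation}
We bound $\Pi$ up to a threshold very close to $t_c$, and compute it asymptotically away
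from $t_c$. Theorem \ref{size} controls the remaining interval.

\subsection{A uniform bound on the overlap}

The following proof is an analogue of the tree-graph and triangle estimates of Aizenman and
Newman \cite{an} for percolation.

\begin{proposition}\label{uniform}
There is an absolute constant $C_2$ such that $\Pi(t)\le C_2\Delta Z(t)$ whenever $t<t_c$,
$t\le2/\Delta$ and $Z(t)\le\Delta^3$.
\end{proposition}
\begin{pf}
For $t<t_c$, let $g=g_t$ be the matrix exponential of $\int_0^t\tau_r\,dr$. It is
non-negative, has row sums $Z(t)$, and satisfies $g'=g\tau$. By (\ref{comp}) we have
$\tau'\le\tau^2$, and $\tau_0=B$. Gronwall's inequality, applied to the supremum of the
entries of $(\tau-Bg)^+$, gives $\tau\le Bg$. Next, the matrix $M=I+tBg-g$ vanishes at
$t=0$ and solves the linear equation $M'=M\tau+(Bg-\tau)$, whose coefficient and source
term are non-negative. So $M\ge0$. Thus, for all $t<t_c$,
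\begin{equation}\label{dyson}
\tau\le Bg,\qquad g\le I+tBg.
\end{equation}

Let $\Gamma_t(y,w)=\sum_x\PP(y,w\in\xi_t(x))$. The entries of $\Gamma$ are at most $\chi$,
and $\Gamma_0=B^2$. If a new avalanche completes the pair $\{y,w\}$, then either it covers
both vertices, or it covers one of them and the other was already present. Applying
(\ref{comp}) and summing over $x$ gives
$\Gamma'\le\chi\Gamma+\Gamma\tau+\tau\Gamma$. By Gronwall's inequality again,
$\Gamma\le ZB^2g^2$. As $G$ is a Cayley graph, we may translate $y$ to $o$ in the
definition of $\Pi$, and we find
\[ \Pi=(\Gamma\tau)(o,o)\le Z\,(B^3g^3)(o,o).\]

Iterating (\ref{dyson}) gives $g\le\sum_{n=0}^{19}(tB)^n+(tB)^{20}g$. So $B^3g^3$ is at most
a sum of $21^3$ terms $t^nB^{n+3}g^i$, where $n\le60$, $i\le3$, and $n\ge20$ whenever
$i\ge1$. By (\ref{walks}) and our assumptions on $t$, the diagonal entries of such a term
are at most a constant times
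\[ \Delta^{\lfloor(n+3)/2\rfloor-n+3i}.\]
In all cases the exponent is at most 1.
\end{pf}

\subsection{The overlap away from the critical value}

\begin{proposition}\label{limit}
Fix $s\in(0,1)$ and let $t=s/\Delta$. Then $\Pi(t)/\chi(t)\to3+(3b-2)s$ as
$\Delta\to\infty$.
\end{proposition}
\begin{pf}
Since $Kt\to s$, we have $t<1/K\le t_c$ for large $\Delta$. Constants in this proof may
depend on $s$. There are three steps.

{\em Step 1: the matrix $\tau$.} If $\dist(y,w)\le1$, then $\tau(y,w)=1$. We claim that
\begin{equation}\label{tau}
\tau(y,w)=tB^2(y,w)+O(\Delta^{-2})\qquad\mbox{uniformly for }\dist(y,w)\ge2.
\end{equation}
By Proposition \ref{arrows}, every neighbour $v$ of the origin with $E_v<t$ fires. Since
$y$ and $w$ have $B^2(y,w)\le2$ common neighbours, $\tau(y,w)\ge1-e^{-tB^2(y,w)}$, and the
lower bound follows. For the upper bound, (\ref{dyson}) and $Kt<1$ give
$\tau\le\sum_{n\ge0}t^nB^{n+1}$. At $(y,w)$ the term $n=0$ vanishes, and the terms
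$n=2,3,4$ are $O(\Delta^{-2})$ by (\ref{walks}). For $n\ge5$ the entries of $B^{n+1}$ are at
most $K^{n-5}c_6\Delta^3$, so these terms also add up to $O(\Delta^{-2})$.

For a finite set $A$, let $e(A)$ be the number of ordered pairs of adjacent vertices in
$A$. Let $h(A)$ be the sum of $B^2(y,w)$ over ordered pairs $y,w\in A$ at distance 2. By
(\ref{tau}) and $|\xi_t|\le K|\zeta_t|$,
\begin{equation}\label{pi}
\Pi=\chi+\EE\,e(\xi_t)+t\,\EE\,h(\xi_t)+O\big(\EE|\zeta_t|^2\big).
\end{equation}

{\em Step 2: counting.} For every connected set $A$ of $j$ vertices,
\begin{align}
|N[A]|&=\Delta j+O(j^2),\label{c1}\\
h(N[A])&=b\Delta^2j+O(\Delta j^2),\label{c2}\\
e(N[A])&=2\Delta j+(b-1)\Delta\,e(A)+O(j^3).\label{c3}
\end{align}
Call a neighbour of $x\in A$ {\em private} if it is not in $N[A\setminus\{x\}]$. By
(\ref{two}), each $x\in A$ has at least $\Delta-2j$ private neighbours, which gives
(\ref{c1}).

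Two distinct neighbours of a vertex are at distance 2. They have $b$ common neighbours,
except for the $\Delta$ ordered pairs of opposite neighbours on $\ZZ^d$, which have one.
So the pairs with a common neighbour in $A$ contribute $b\Delta^2j+O(\Delta j^2)$ to
$h(N[A])$; for the lower bound, count private neighbours only. The other pairs contribute
at most the sum of $B^4(x,x')$ over distinct $x,x'\in A$, which is $O(\Delta j^2)$ by
(\ref{walks}). This gives (\ref{c2}).

On the tree, $e(N[A])=2(|N[A]|-1)$, so (\ref{c3}) follows from (\ref{c1}). On $\ZZ^d$ there
are $2\Delta j-e(A)$ ordered adjacent pairs with a vertex in $A$. Any other adjacent pair
$(y,w)$ in $N[A]$ lies on a path $x,y,w,x'$ with $x,x'\in A$, and $\dist(x,x')$ is 1 or 3
by parity. A pair $(x,x')$ at distance 3 accounts for at most 6 pairs $(y,w)$. An adjacent
pair $(x,x')$ accounts for at most $\Delta-2$, namely its translates by the unit vectors
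orthogonal to $x'-x$. For all but at most $4j$ of these translates, $y$ and $w$ are private
neighbours of $x$ and $x'$, and then $(y,w)$ determines $(x,x')$. This gives (\ref{c3}).

{\em Step 3: the set $\zeta_t$.} Start a branching random walk with one particle at $o$. A
particle at $x$ carries independent $\mathrm{Exp}(1)$ variables indexed by $N[x]$, and has a
child at each vertex whose variable is at most $t$. Generate the avalanche by using these
variables as the new fitnesses when the particle fires. A particle fails to fire only if it,
or one of its ancestors, is erased by an update before firing. The total number $Y$ of
particles is the total progeny of a branching process with binomial $(K,1-e^{-t})$
offspring. The offspring mean tends to $s<1$. Hence $\EE Y\to\mu:=1/(1-s)$, and all moments
of $Y$ stay bounded. Clearly $|\zeta_t|\le Y$.

Call the walk {\em good} if each particle is at distance exactly 1 from its parent, and all
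other pairs of particles are at distance at least 2. Given the family tree, with siblings
in random order, place the particles one at a time, parents first. Each is uniform on a set
of at least $K-Y$ vertices. If the particles placed so far are in good position, then by
(\ref{two}) at most $2Y$ of these vertices would spoil this. So the walk fails to be good
with probability at most $\PP(Y>K/2)+4\EE Y^2/K=O(1/\Delta)$.

In a good walk, no particle is erased before it fires, since its only neighbours are its
parent and its children. Then $|\zeta_t|=Y$ and $e(\zeta_t)=2(Y-1)$. By the Cauchy-Schwarz
inequality and the moment bounds, the other walks contribute $o(1)$ to the expectations.
Thus $\EE|\zeta_t|\to\mu$ and $\EE\,e(\zeta_t)\to2(\mu-1)=2s\mu$. Substituting
(\ref{c1})--(\ref{c3}) with $A=\zeta_t$ into (\ref{pi}), we conclude that
\[ \frac\chi\Delta\to\mu,\qquad\frac\Pi\Delta\to\mu+2\mu+2(b-1)s\mu+bs\mu,\]
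and the proposition follows.
\end{pf}

\subsection{The proof}

\begin{pf}[Proof of Theorem \ref{expansion}]
Let $\Delta$ be large, and let $t_*$ be the supremum of all $t<t_c$ with $t\le2/\Delta$ and
$Z(t)\le\Delta^3$. By (\ref{exact}) and Proposition \ref{uniform},
\begin{equation}\label{ratio}
K-2C_2\le\chi(t)/Z(t)\le K\qquad\mbox{for }t<t_*.
\end{equation}
So $\chi$ is bounded on $[0,t_*)$, and $t_*<t_c$ by Corollary \ref{sharp}. Integrating
(\ref{ratio}) gives
\[ 1-Kt_*\le1/Z(t_*)\le1-(K-2C_2)t_*.\]
The second inequality shows that $t_*<2/\Delta$, so we must have $Z(t_*)=\Delta^3$. The two
inequalities together then show that $\Delta t_*\to1$. Furthermore,
$m(t_*)\ge\chi(t_*)/K\ge\Delta^3/2$, so Theorem \ref{size} gives $t_c-t_*=O(\Delta^{-3})$.

Now take $t=t_*$ in the second relation of (\ref{exact}), and substitute $r=s/\Delta$:
\[ \Delta\big(Kt_*-1+\Delta^{-3}\big)=\int_0^{\Delta t_*}(\Delta t_*-s)\,
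\frac{\Pi(s/\Delta)}{\Delta Z(s/\Delta)}\,ds.\]
The fraction is at most $C_2$. By Proposition \ref{limit} and (\ref{ratio}), it tends to
$3+(3b-2)s$ for each $s\in(0,1)$. By bounded convergence, the integral tends to
\[ \int_0^1(1-s)\big(3+(3b-2)s\big)\,ds=\frac32+\frac{3b-2}6.\]
Since $K=\Delta+1$, it follows that
\[ t_c=\frac1\Delta+\Big(\frac12+\frac{3b-2}6\Big)\frac1{\Delta^2}+o\big(\Delta^{-2}\big),
\qquad 1-e^{-t_c}=\frac1\Delta+\frac{3b-2}{6\Delta^2}+o\big(\Delta^{-2}\big).\]
The cases $b=1$ and $b=2$ are the two statements of the theorem.
\end{pf}

\section{Final remarks and extensions}\label{sec7}

Section \ref{sec3} uses only an upper bound on the degrees, and so does the lower bound in
(\ref{old}). Hence (\ref{gap}) and Theorem \ref{main}(a) hold on every infinite connected
graph of maximal degree $\Delta$, for any choice of origin. Transitivity is essential in our
proof of Proposition \ref{geom}.

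Theorem \ref{main}(a) says that, on the exponential scale, the percolation threshold
exceeds $t_c$ by a factor of at least $1+\frac1{3\Delta}$. Since
$p_c^{site}(T_\Delta)=1/(\Delta-1)$, Theorem \ref{expansion} shows that on the tree this
factor is $1+(\frac56+o(1))/\Delta$. So the order $1/\Delta$ cannot be improved, although
we do not know the best constant. For a particular graph it is better to use (\ref{gap})
directly. For instance, it gives $p_c^{BS}(T_3)<0.444$, where (\ref{old}) gives $1/2$.

On $\ZZ^d$, H\'enard's bound $\chi(t)\le10/(t_c-t)$ has a better constant than Corollary
\ref{sharp}. However, the example of Section \ref{example}, with $t=0$, shows that no such
bound on $\chi$ holds with an absolute constant on all transitive graphs. This is why
Theorem \ref{size} counts the vertices that fire instead of those that are updated.

Finally, the supremum of $p_c^{BS}(G)$ over transitive graphs of degree $\Delta$ lies between
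$(\log\Delta-\log\log\Delta-O(1))/\Delta$ and $(\log\Delta+O(1))/\Delta$. We have not
determined its second term.

\end{document}
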